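\documentclass[reprint,prb,amsmath,amssymb,aps]{revtex4-2}
\usepackage{bm}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Imag}{Im}

\begin{document}

\title{Absolute signs of dopant $g$-factors from the magnons of the host: theory for Nd:GdVO$_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The optical spectra of neodymium in magnetically ordered gadolinium vanadate (Nd:GdVO$_4$) were recently used to infer negative $g$-factors. That inference requires the sign of the exchange interaction. Here we show theoretically how to obtain the absolute sign of a $g$-factor without knowing the sign, size or anisotropy of the dopant--host coupling, and without circularly polarized radiation. We first prove that static-field models cannot do this, and that nearest-neighbor cluster models in an axial field cannot either. Zone-center magnons can. The rate at which a Kramers doublet emits magnons rises from the band edge with exponent $1/2$ for one sign and at least $3/2$ for the other. Likewise, antiferromagnetic resonance enhances the dopant's Rabi frequency for only one sign. We calculate both effects in closed form for the infinite gadolinium lattice and estimate the fields at which they occur in Nd:GdVO$_4$.
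\end{abstract}

\maketitle

\section{Introduction}

Rare-earth dopants combine narrow optical lines with long-lived spins, which makes them useful for storing and converting quantum signals. Their hosts need not be nonmagnetic. Erbium in antiferromagnetic GdVO$_4$ has long optical coherence times and couples strongly to the gadolinium spins \cite{Hiraishi}, which in turn couple strongly to microwaves \cite{Everts}.

Cronin \emph{et al.} \cite{Cronin} found that such a host also makes optical spectra sensitive to the signs of $g$-factors. They followed the lines of Nd:GdVO$_4$ from the antiferromagnetic (AFM) phase to the field-polarized paramagnetic (PM) phase, and saw that the exchange and Zeeman splittings add in the latter. This compares two signs, so one of them has to be known beforehand.

Other optical methods have a similar limit: polarization selection rules relate the signs of different doublets to one another \cite{Afzelius}. The absolute sign is that of $\det\bm g$, which sets the sense of precession \cite{Pryce}. It is traditionally measured with circularly polarized microwaves \cite{Hutchison}. Chibotaru and Ungur related it to a Berry phase and proposed extracting signs from exchange-coupled complexes \cite{Chibotaru}.

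Magnons also have a handedness, and their coupling to a spin depends on it. This has been analyzed for nitrogen-vacancy centers above a film \cite{Rustagi} and observed for molecules on an antiferromagnet \cite{Garcia}. In both cases the spin lies outside the magnet and the coupling is a known dipolar one. A substitutional rare-earth ion instead has an unknown and generally anisotropic exchange \cite{Levy}. As we show, this lets local spin excitations of either handedness couple to it.

This paper derives two tests of the absolute sign that hold for any bilinear coupling allowed by the site symmetry. One needs only optical measurements. The derivation uses the Green-function theory of magnetic defects \cite{Wolfram,Cowley} and the idea behind Wigner's threshold laws \cite{Wigner}. Enhancement of a dopant's microwave coupling by a magnon was proposed by Puel \emph{et al.} \cite{Puel}. To our knowledge, the exchange-independent sign tests and the exact ambiguity of cluster models are new.

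\section{Which sign can be observed?}
\label{sec:sign}

The dopant site has $D_{2d}$ symmetry. When the field and the host spins lie along $c\parallel z$, the fourfold rotoinversion $\hat C$ is a symmetry of the whole system. It rotates angular momenta by $\pi/2$. We say that a state has \emph{charge} $q$, defined modulo 4, if its eigenvalue is $e^{-i\pi q/2}$. For the dopant, $q$ is the crystal-field quantum number once a common parity factor is dropped.

Let $\bm N=\bm L+2\bm S_{\rm d}$, where $\bm S_{\rm d}$ is the true spin of the dopant, and consider a Kramers doublet with $\det\bm g\ne0$. The operator $N_+$ raises $q$ by one and connects the two states. Since $+1\not\equiv-1\pmod 4$, there is only one way to label them so that $q_\uparrow=q_\downarrow+1$. With a suitable relative phase,
\begin{equation}
g_\parallel=2\langle\uparrow|N_z|\uparrow\rangle,\qquad
g_\perp=\langle\uparrow|N_+|\downarrow\rangle
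\end{equation}
are real and $\det\bm g=g_\perp^2g_\parallel$. By the \emph{absolute sign} we mean the sign of this $g_\parallel$.

Let $\Delta>0$ be the splitting of the doublet, and let $\sigma_{\rm d}=\pm1$ be the charge of its upper level minus that of its lower level. Then
\begin{equation}
d\Delta/dB=\sigma_{\rm d}\,g_\parallel\mu_B .
\label{eq:dslope}
\end{equation}
Spectra give the left side directly, so the task is to find $\sigma_{\rm d}$.

Reference \cite{Cronin} labels the states by their true spin instead. The sign so defined is that of $g_\parallel/f_\parallel$, where $f_\parallel=2\langle\uparrow|S_{\rm d}^z|\uparrow\rangle$. For an exchange $-2J\bm S_{\rm d}\cdot\bm S_j$ with four neighbors of spin $S$, the splitting in the PM phase is
\begin{equation}
E_\uparrow-E_\downarrow=g_\parallel\mu_BB+8SJf_\parallel .
\end{equation}
The observation that these terms add shows that $Jf_\parallel g_\parallel>0$. Reversing both $J$ and $\bm f$ would change nothing.

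The two definitions are also inequivalent. In Russell--Saunders coupling, $g_\parallel/f_\parallel=g_L/(g_L-1)$ for every doublet of a multiplet with Land\'e factor $g_L$, whereas $\det\bm g$ depends on the crystal field. For example, the calculated $R_2$ doublet of Ref.~\cite{Cronin} has $g_\parallel/f_\parallel<0$ but $\det\bm g>0$.

\section{Model and methodology}

We set $\hbar=1$ and take
\begin{equation}
H=H_{\rm host}+\sum_nP_n\Big[E_n+\mu_B\bm B\cdot\bm g_n\cdot\bm s
+\sum_j\bm s\cdot\bm K_{nj}\cdot\bm S_j\Big].
\label{eq:H}
\end{equation}
Here $P_n$ projects onto doublet $n$, and $\bm s$ is its effective spin. The tensors $\bm K_{nj}$ include exchange and dipolar coupling and are restricted only by symmetry. The Gd$^{3+}$ ions have $S=7/2$ and Zeeman energy $\gamma\bm B\cdot\bm S_j$, with $\gamma=2\mu_B>0$ because their moment is pure spin. This is the only sign we take as known. They occupy two sublattices, each of which $\hat C$ maps onto itself.

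Number the four nearest neighbors $j=0,\dots,3$ along an orbit of $\hat C$. Let $\bm n_j=(\cos\frac{j\pi}2,\sin\frac{j\pi}2,0)$ and $\bm t_j=\hat{\bm z}\times\bm n_j$. Each bond lies in a mirror plane with normal $\bm t_j$, so its most general coupling is
\begin{align}
&K_r(\bm s\cdot\bm n_j)(\bm S_j\cdot\bm n_j)+K_t(\bm s\cdot\bm t_j)(\bm S_j\cdot\bm t_j)\nonumber\\
&\quad+K_zs^zS_j^z+K_a(\bm s\cdot\bm n_j)S_j^z+K_bs^z(\bm S_j\cdot\bm n_j).
\label{eq:bond}
\end{align}
With $K_0=(K_r+K_t)/2$ and $K_2=(K_r-K_t)/2$, the first line is
\begin{equation}
\tfrac12\big[K_0\,s^-+(-1)^jK_2\,s^+\big]S_j^++\text{h.c.}
\label{eq:flip}
\end{equation}
An excitation of the neighbors therefore couples to one sense of dopant precession when they move in phase ($\ell=0$). It couples to the opposite sense when they alternate ($\ell=2$). Its charge is its spin plus $\ell$.

\subsection{Spin waves around the dopant}

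In either collinear phase, write $\langle S_j^z\rangle=\tau_jS$ with $\tau_j=\pm1$. Collect the operators $S_j^\pm/\sqrt{2S}$ in a vector $X$. In the harmonic approximation,
\begin{equation}
H_{\rm host}=\tfrac12X^\dagger MX,\qquad [X_a,X_b^\dagger]=\Sigma_{ab}.
\end{equation}
The matrix $M$ is positive, and $\Sigma$ is diagonal with entries $\pm\tau_j$. We do not assume that the total $S^z$ is conserved.

The normal modes satisfy $Mu_\alpha=\omega_\alpha\Sigma u_\alpha$ and $u_\alpha^\dagger\Sigma u_\alpha=1$. For $\omega>0$, the Green function $G(\omega)=[M-(\omega+i0)\Sigma]^{-1}$ obeys
\begin{equation}
\Imag G\equiv\frac{G-G^\dagger}{2i}=\pi\sum_\alpha u_\alpha u_\alpha^\dagger\,\delta(\omega-\omega_\alpha).
\label{eq:ImG}
\end{equation}

We include the static part of the dopant--host coupling in $\Delta$. The part that flips the doublet and is linear in $X$ has the form
\begin{equation}
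H_1=|{\rm upper}\rangle\langle{\rm lower}|\;w^\dagger X+\text{h.c.}
\end{equation}
for some vector $w$. At zero temperature, the golden rule gives the one-magnon decay rate of the upper level as
\begin{equation}
\Gamma=2\,w^\dagger\Imag G(\Delta)\,w .
\label{eq:golden}
\end{equation}

Write $M=M_0+V$, where $M_0$ describes the perfect crystal and has Green function $G_0$. The term $V$ removes the substituted ion, leaving a decoupled oscillator at its site. It also includes any symmetric change in the surrounding interactions.

We take all interactions to have finite but arbitrary range. Then $V$ and $w$ are supported on a finite symmetric set of sites, and on that set
\begin{equation}
G=TG_0,\qquad T=(1+G_0V)^{-1}.
\end{equation}
Since $G_0(1+VG_0^\dagger)-(1+G_0V)G_0^\dagger=G_0-G_0^\dagger$, we have
\begin{equation}
\Imag G=T\,(\Imag G_0)\,T^\dagger .
\label{eq:TT}
\end{equation}
We assume that $T$ is finite and continuous at the frequency of interest. This excludes a defect state lying exactly at that frequency, and is checked in Sec.~\ref{sec:nn}.

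\section{Results}

\subsection{Spectra that cannot fix the sign}
\label{sec:nogo}

\emph{Static host.} Suppose the host spins are replaced by classical vectors, in any phase and for any field direction. Then reversing every $\bm g_n$ and $\bm K_{nj}$ leaves all linearly polarized absorption spectra unchanged.

To see this, apply time reversal to the dopant alone. It sends $\bm s\to-\bm s$ in Eq.~\eqref{eq:H}, which is the stated reversal. It leaves the electric-dipole operator $\bm e\cdot\bm d$ unchanged for real $\bm e$. An antiunitary map preserves energies and the moduli of matrix elements, so all line positions, populations and intensities are the same. Yet every $\det\bm g_n$ has changed sign.

\emph{Cluster host.} The most complete model of a dopant in GdVO$_4$ treats its four neighbors as quantum spins, each in the mean field of the remaining crystal \cite{Roberts}. For a collinear phase with $\bm B\parallel c$, the $\pi$ and $\sigma$ spectra of such a cluster are unchanged when
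\begin{equation}
(g_\parallel,K_t,K_z,K_b)\to-(g_\parallel,K_t,K_z,K_b)
\label{eq:twin}
\end{equation}
in every doublet. This holds at any coupling strength and temperature, and includes all sidebands and avoided crossings.

For the proof, apply the mirror $x\to-x$ to the dopant alone. It changes $d_x$, $d_y$ and $d_z$ by at most a sign, and sends
\[
(\bm s\cdot\bm n_j,\ \bm s\cdot\bm t_j,\ s^z)\to(\bm s\cdot\bm n_{-j},\ -\bm s\cdot\bm t_{-j},\ -s^z).
\]
Next interchange neighbors 1 and 3 and rotate both by $\pi$ about $z$. This sends the components of $\bm S_j$ along $(\bm n_j,\bm t_j,\hat{\bm z})$ to those of $\bm S_{-j}$ along $(\bm n_{-j},\bm t_{-j},\hat{\bm z})$. It preserves the host Hamiltonian, which is a sum of identical axially symmetric single-ion terms. Summing Eq.~\eqref{eq:bond} over $j$ and relabeling $j\to-j$ gives Eq.~\eqref{eq:twin}. The two models are thus unitarily equivalent.

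The transformation interchanges $K_0$ and $K_2$. An axial-field cluster fit therefore selects a sign only through the form it assumes for the exchange. An avoided crossing with a local mode does not settle the matter unless $\ell$ is known independently.

\subsection{Sign rule}
\label{sec:rule}

In the infinite lattice there are modes whose $\ell$ is known. Let $\phi$ be a nondegenerate $\bm k=0$ mode of the perfect crystal, with frequency $\omega_0$. Its coupling to the doublet, including all scattering from the defect, is
\begin{equation}
\lambda=w^\dagger T(\omega_0)\,\phi .
\end{equation}
Our main result is that, whatever the tensors $\bm K_{nj}$, \emph{the coupling $\lambda$ vanishes unless}
\begin{equation}
\sgn g_\parallel=\sgn\!\left(\frac{d\Delta}{dB}\,\frac{d\omega_0}{dB}\right).
\label{eq:rule}
\end{equation}
The right side contains only measured slopes. It is not necessary to know which sublattice the dopant occupies.

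To derive this, define the unitary matrix $\mathsf C$ by $\hat C^\dagger X\hat C=\mathsf CX$. It commutes with $M_0$, $V$ and $\Sigma$, and hence with $T(\omega)$. Invariance of $H_1$ requires
\begin{equation}
\mathsf Cw=e^{-i\pi\sigma_{\rm d}/2}\,w .
\end{equation}
A $\bm k=0$ vector is constant on each sublattice, so the permutation of sites in $\mathsf C$ has no effect on it. Thus $\mathsf C$ simply multiplies its $S^\pm$ components by $\pm i$. Being nondegenerate, $\phi$ is an eigenvector of $\mathsf C$, and so has only one kind of component. It has charge $\sigma_{\rm m}=+1$ if these are $S^-$, and $\sigma_{\rm m}=-1$ if they are $S^+$.

The Zeeman term contributes $-\gamma B\tau_j$ to the diagonal of $M_0$. On the components present in $\phi$ this equals $\sigma_{\rm m}\gamma B\Sigma$, so
\begin{equation}
d\omega_0/dB=\sigma_{\rm m}\gamma .
\label{eq:mslope}
\end{equation}
If $\sigma_{\rm d}\ne\sigma_{\rm m}$, then $w$ and $T(\omega)\phi$ belong to different eigenvalues of $\mathsf C$ and are orthogonal for every $\omega$. Hence $\lambda\neq0$ requires $\sigma_{\rm d}=\sigma_{\rm m}$. Equations \eqref{eq:dslope} and \eqref{eq:mslope} then give Eq.~\eqref{eq:rule}.

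A single dopant has no resolvable avoided crossing with one extended mode. However, $\lambda$ controls two other observables.

\emph{Band-edge test.} Suppose $\omega_0$ is the bottom of the magnon spectrum, reached only at $\bm k=0$ and with positive-definite curvature. Tune the field so that $x=\Delta-\omega_0$ is small and positive. Equations \eqref{eq:ImG}, \eqref{eq:golden} and \eqref{eq:TT} give
\begin{equation}
\Gamma=2\pi\int\frac{d^3k}{V_{\rm BZ}}\,\big|w^\dagger T(\Delta)u_{\bm k}\big|^2\,\delta(\omega_{\bm k}-\Delta),
\end{equation}
where $u_{\bm k}$ is the Bloch mode of the perfect crystal.

On the energy shell $|\bm k|=O(x^{1/2})$, and the density of states is $\rho\,x^{1/2}[1+o(1)]$ with $\rho>0$. On our finite set of sites, $u_{\bm k}=\phi+O(|\bm k|)$. When Eq.~\eqref{eq:rule} fails, the contribution of $\phi$ vanishes identically and the squared matrix element is $O(x)$. Therefore
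\begin{equation}
\Gamma=\begin{cases}
2\pi\rho|\lambda|^2x^{1/2}+o(x^{1/2}),&\text{Eq.~\eqref{eq:rule} holds},\\[2pt]
O(x^{3/2}),&\text{Eq.~\eqref{eq:rule} fails}.
\end{cases}
\label{eq:edge}
\end{equation}
This rate adds to the homogeneous width of any optical line ending on the upper level. A square-root onset of that width as the field is swept establishes Eq.~\eqref{eq:rule}.

\emph{Driven test.} Apply a weak, uniform, linearly polarized microwave field perpendicular to $c$, at frequency $\Delta$. It acts on $X$ as a $\bm k=0$ source $p$, and the response near the dopant is $Gp=TG_0p$. Only $\bm k=0$ modes contribute to $G_0p$. The matrix element driving the doublet is therefore
\begin{equation}
\frac\Omega2=\frac{\lambda\,\phi^\dagger p}{\omega_0-\Delta-i\kappa}+\text{nonresonant terms},
\label{eq:rabi}
\end{equation}
where $\kappa$ is a phenomenological magnon half-width. The direct microwave drive is among the nonresonant terms. A peak in the Rabi frequency $\Omega$ as $\Delta$ is tuned through $\omega_0$ again establishes Eq.~\eqref{eq:rule}. Here $\omega_0$ need not be the band minimum, but the mode must be microwave active.

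In both tests a positive result is conclusive. A null result implies the opposite sign unless $\lambda$ vanishes by accident. We next show that, for the nearest-neighbor lattice, such an accident requires $K_0=0$.

\subsection{Nearest-neighbor lattice}
\label{sec:nn}

The gadolinium bonds form a diamond graph, with adjacency matrix $A$. We take an exchange $(t/S)\,\bm S_i\cdot\bm S_j$ on each bond, with $t>0$, and an easy-axis anisotropy that costs $\omega_A$ per spin deviation. The dopant couples through Eq.~\eqref{eq:bond}.

\emph{PM phase.} The polarized state and its one-magnon excitations are exact eigenstates of this host. A deviation at a site with $z_j$ bonds costs $\gamma B+\omega_A-z_jt$ and hops with amplitude $t$. After changing the sign of the basis states on one sublattice, the one-magnon Hamiltonian is
\begin{equation}
h=\omega_0+t\,(4-A'+\Pi),\qquad\omega_0=\gamma B+\omega_A-8t .
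\end{equation}
Here $A'$ is $A$ with the dopant site $o$ removed, and $\Pi$ projects onto the four neighbors.

Let $|v_0\rangle=\frac12\sum_j|j\rangle$ and $|v_2\rangle=\frac12\sum_j(-1)^j|j\rangle$. By Eq.~\eqref{eq:flip}, the upper level decays into $|v_\ell\rangle$ with matrix element $\sqrt{2S}K_\ell$. The channel is $\ell=0$ for $\sigma_{\rm d}=+1$ and $\ell=2$ for $\sigma_{\rm d}=-1$.

Put $E=4-x/t-i0$ and $F_\ell=\langle v_\ell|(E-A')^{-1}|v_\ell\rangle$. Within each symmetry sector $\Pi=|v_\ell\rangle\langle v_\ell|$, so including it replaces $F_\ell$ by $F_\ell/(1+F_\ell)$. The golden rule gives
\begin{equation}
\Gamma_\ell=\frac{4SK_\ell^2}{t}\,\Imag\frac{F_\ell}{1+F_\ell}.
\label{eq:full}
\end{equation}

Both $F_\ell$ follow from $\mathcal G=\langle o|(E-A)^{-1}|o\rangle$. Since $A|o\rangle=2|v_0\rangle$, eliminating the other sites gives $1/\mathcal G=E-4F_0$.

In the $\ell=2$ sector the amplitude at $o$ vanishes, so $A'$ may be replaced by $A$. Then $F_2=\mathcal G-\mathcal G_2$, where $\mathcal G_m$ is the element of $(E-A)^{-1}$ between sites $m$ bonds apart. The resolvent equation at $o$ and at one neighbor reads $E\mathcal G-4\mathcal G_1=1$ and $E\mathcal G_1=\mathcal G+3\mathcal G_2$. Hence
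\begin{equation}
F_0=\frac{E-1/\mathcal G}{4},\qquad F_2=\frac{E+(16-E^2)\,\mathcal G}{12}.
\label{eq:F}
\end{equation}
Equations \eqref{eq:full} and \eqref{eq:F} give the rates across the whole band.

To expand them at the edge, scale the axes so that the bond vectors have components $\pm1$ and the primitive cell has volume 16. The squared eigenvalues of $A$ are $4(1+c_xc_y+c_yc_z+c_zc_x)$, where $c_i=\cos2k_i$. The top eigenvalue is $4-2k^2+O(k^4)$, which gives a density of states $k/\pi^2$ per site. With $k=\sqrt{x/2t}$,
\begin{equation}
\mathcal G=W+ik/\pi+O(k^2).
\end{equation}
The constant is Watson's integral \cite{Watson},
\begin{equation}
W=\left\langle\frac1{3-c_xc_y-c_yc_z-c_zc_x}\right\rangle_{\!\bm k}=0.44822\ldots
\end{equation}

At the edge, $1+F_0=(8W-1)/4W$ and $1+F_2=4/3$. Neither vanishes, so neither channel has a defect state there. To leading order, $\Imag F_0=k/(4\pi W^2)$ and $\Imag F_2=4k^3/(3\pi)$. We obtain
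\begin{subequations}
\label{eq:rates}
\begin{align}
\Gamma_0&\simeq\frac{16SK_0^2}{\pi(8W-1)^2\,t}\left(\frac x{2t}\right)^{1/2},\\
\Gamma_2&\simeq\frac{3SK_2^2}{\pi t}\left(\frac x{2t}\right)^{3/2}.
\end{align}
\end{subequations}
The two models related by Eq.~\eqref{eq:twin} have identical cluster spectra, but on the lattice they have different exponents.

\emph{AFM phase.} Let $a_i$ and $b_j$ be the amplitudes of $S^+$ on the sublattices of the neighbors and of the dopant, respectively. For a circular drive component $\beta$, the linearized equations are
\begin{subequations}
\label{eq:afm}
\begin{align}
(\omega_A-\nu)a_i+t\textstyle\sum_{j\sim i}(a_i+b_j)&=-S\gamma\beta,\\
(\omega_A+\nu)b_j+t\textstyle\sum_{i\sim j}(a_i+b_j)&=-S\gamma\beta,
\end{align}
\end{subequations}
where $\nu$ is the signed frequency with the Zeeman shift removed. The perfect crystal responds with
\begin{equation}
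a=-S\gamma\beta\,\frac{\omega_A+\nu}{\nu_0^2-\nu^2},\qquad\nu_0^2=\omega_A(\omega_A+8t).
\label{eq:uniform}
\end{equation}
At $\nu=\pm\nu_0$ its free mode is $(a,b)=(1,-r)$, with $r=4t/(4t+\omega_A+\nu)>0$.

To cut the dopant's four bonds, add a source $4ty$ at site $o$ and choose $y$ so that $a_i+b_o=0$ on those bonds. Eliminating $a$ from Eq.~\eqref{eq:afm} shows that the added response obeys $(16-A^2)\,\delta b=16ry\,|o\rangle$. Hence $\delta b_o=4Wry$, and the equation at $o$ gives $\delta a_i=(1-4W)y$ on the neighbors. The condition on $y$ is then $1-r+y[1+4W(r-1)]=0$. The defect therefore multiplies the neighbors' amplitude by
\begin{equation}
\xi=\frac{r}{1+4W(r-1)} .
\end{equation}

This factor never vanishes, and the allowed coupling is $\lambda\propto K_0\xi$. Following Ref.~\cite{Cronin}, we write Nd(I) for the site whose neighbors point as they do in the PM phase. For this site the descending resonance has $\nu=-\nu_0$ and $r>1$, so $\xi$ is also finite.

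On resonance, the host exerts a transverse field $4K_0\xi a$ on $\bm s$, while the direct drive is $g_\perp\mu_B\beta$. By Eq.~\eqref{eq:uniform}, their ratio is
\begin{equation}
\eta=\frac{4S|K_0|\,\xi}{|g_\perp|\,\kappa}\left(1-\frac{\omega_A}{\nu_0}\right).
\label{eq:eta}
\end{equation}

\subsection{Application to Nd:GdVO$_4$}

The published spectra give relative signs by the usual selection-rule argument \cite{Afzelius}. Kramers partners have opposite charges, so $q_\uparrow\equiv\frac12\pmod2$ in every doublet. Electric-dipole $\pi$ light changes $q$ by 2 and therefore preserves the arrow. The change for $\sigma$ light is odd, which reverses it.

In the assignment of Ref.~\cite{Cronin}, the splittings of the Nd(I) doublets $Z_1$, $R_1$ and $R_2$ all grow with field. Their lower levels, marked $-$, are thus $\uparrow$ exactly when $g_\parallel<0$. The two strong lines are $Z_1^-\to R_1^-$ in $\pi$ and $Z_1^-\to R_2^-$ in $\sigma$. It follows that
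\begin{equation}
\sgn g_\parallel(Z_1,R_1,R_2)=\epsilon\,(-,-,+),\qquad\epsilon=\pm1 .
\end{equation}
Crystal-field theory predicts $\epsilon=+1$. One positive result from either of our tests, on any one doublet, would determine all three signs experimentally.

The ambiguity of Sec.~\ref{sec:nogo} is already visible in these data. The sideband $\tilde R_2^-$ is observed in $\pi$ and tunes about $\gamma$ faster than its parent line, so its magnon has spin $+1$. The transition changes the total charge by $-\epsilon+1+\ell$, and this must equal 2. Either $\epsilon=+1$ and $\ell=2$, or $\epsilon=-1$ and $\ell=0$. The model of Ref.~\cite{Cronin} keeps only $\ell=0$, for which this polarization would contradict the crystal-field signs. An $\ell=2$ magnon removes the contradiction for this line.

For numerical estimates we quote energies as frequencies and use $\gamma=28$~GHz/T. The parameters of Ref.~\cite{Roberts} correspond to $t\approx10$~GHz and $\omega_A\approx11$~GHz. They give $\nu_0\approx32$~GHz, compared with quoted values of 30.6 and 34~GHz \cite{Roberts,Everts}. They also give a saturation field of 2.5~T, as seen in Ref.~\cite{Cronin}. Table~\ref{tab:pred} lists the resulting fields for each test.

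\begin{table}
\caption{Predictions for Nd(I) with $\epsilon=+1$. For $\epsilon=-1$ every outcome is reversed. The driven test uses the AFM branch $\omega_0=32-28B$, and the edge test uses the PM band edge $\omega_0=28(B-2.5)$, in GHz with $B$ in tesla. Splittings are derived from Ref.~\cite{Cronin}. The $R_2$ splitting and the $Z_1$ slope come from measured lines. The others come from its fit, so those fields are less certain.}
\label{tab:pred}
\begin{ruledtabular}
\begin{tabular}{cccccc}
&&\multicolumn{2}{c}{Driven test}&\multicolumn{2}{c}{Edge test}\\
Doublet&$\Delta$ (GHz)&$B$ (T)&Peak&$B$ (T)&Exponent\\
\hline
$Z_1$&$7.6+20.4B$&0.50&yes&10&$3/2$\\
$R_1$&$16.8+16.9B$&0.34&yes&7.8&$3/2$\\
$R_2$&$4.5+9.4B$&0.74&no&4.0&$1/2$\\
\end{tabular}
\end{ruledtabular}
\end{table}

To estimate the size of the signals we take $|K_0|=2|Jf_\perp|$ from the fit in Ref.~\cite{Cronin}, where $f_\perp$ is the transverse analogue of $f_\parallel$. This gives 0.65~GHz for $Z_1$ and 0.81~GHz for $R_2$. For $K_2$ we use the dipolar value
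\begin{equation}
|K_2|=\frac{\mu_0}{4\pi}\,\frac{3|g_\perp|\mu_B^2\sin^2\vartheta}{d^3},
\end{equation}
with bond length $d=3.94$~\AA\ and bond angle to $c$ given by $\sin^2\vartheta=0.84$. For $R_2$, with $|g_\perp|=0.81$, this is 0.43~GHz. The two couplings are thus comparable even without anisotropic exchange.

At $x=1$~GHz, about 54~mT below the $R_2$ threshold field, Eq.~\eqref{eq:rates} gives a full width of about 40~MHz for $\epsilon=+1$ and 0.7~MHz for $\epsilon=-1$. Both lie within the inhomogeneous line and would have to be measured by hole burning or a similar method.

For the driven test on $Z_1$, near 18~GHz, we use $|g_\perp|=2.13$, $\xi\approx0.7$ and the measured magnon width $2\kappa=35$~MHz \cite{Everts}. Equation \eqref{eq:eta} gives $\eta\sim10^2$ for $\epsilon=+1$, against no resonant enhancement for $\epsilon=-1$.

\section{Discussion}

The fitted couplings enter only our estimates of where the signals occur and how large they are. The sign itself is read from an exponent or from the presence of a peak. Once it is known, the comparison made in Ref.~\cite{Cronin} gives the sign of the dopant's longitudinal coupling to the host, which no longer has to be assumed.

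The proof of Eq.~\eqref{eq:rule} uses the fourfold axis only to distinguish charge $+1$ from charge $-1$. It therefore applies equally to three- and sixfold sites, provided the symmetry operation maps each magnetic sublattice onto itself.

The tests tolerate a small misalignment $\theta$ of the field. Each power of the transverse field changes the charge by one, and a forbidden coupling needs a change of two. A forbidden $\lambda$ is therefore $O(\theta^2)$, and it adds only $O(\theta^4)x^{1/2}$ to the rate. Rhombic strain carries charge two and is more harmful, since it enters $\lambda$ at first order. Reference~\cite{Cronin} observes the nominally forbidden line $Z_1^-\to R_2^+$. That line gives the optical access needed for the edge test, but we have not explained its strength, and it may indicate some symmetry breaking in that sample.

Our rates are of lowest order in the dopant--host coupling, and we have not proved Eq.~\eqref{eq:edge} for an untruncated dipolar interaction. We propose the edge test for the PM phase because its lowest mode is staggered and creates no macroscopic dipolar field. In the AFM phase such fields can alter the exponents. The vanishing of $\lambda$ relies on symmetry alone, so the driven test survives long-range forces in a spheroidal sample with its axis along $c$.

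Other decay channels add a background to the edge test. In particular, near 4~T the $R_2^+\to R_1^+$ interval is close to the top of the magnon band. That channel opens as the field rises, whereas ours opens as it falls. The ground doublet has no such competing channel but needs a larger magnet.

The rule also matters for transduction. Magnon enhancement \cite{Puel} through the uniform mode requires $\lambda\ne0$. The descending AFM branch is the one that reaches superconducting-qubit frequencies, and in an axial field it drives a doublet only if $g_\parallel\,d\Delta/dB<0$. If $\epsilon=+1$, the ground doublet of Nd(I) meets this condition.

\section{Conclusion}

We have shown that a magnetic host can reveal the absolute sign of a dopant's $g$-factor with no assumption about the sign or anisotropy of the exchange. Static-host spectra and axial-field cluster spectra each have an exact counterpart with all signs reversed. Zone-center magnons distinguish the two, through the exponent of the band-edge decay rate and through a resonance in the Rabi frequency. For Nd:GdVO$_4$, existing spectra leave one overall sign undetermined. We have not measured it, but the crystal-field signs predict a Rabi resonance of the ground doublet near 0.5~T and a square-root onset of the $R_2^+$ linewidth near 4~T.

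\end{document}
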